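\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rd}{r^{\downarrow}}

\title{Optimal Importance Sampling for Confidence Limits on Rare-Event Rates:\\ The Exact Review Cost and the Price of Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rates of rare events in autonomous vehicle evaluation are estimated by reviewing an importance sample of machine-scored candidates. We determine how many reviews are needed to show that such a rate is below a benchmark, over all adaptive sampling schemes and all valid confidence limits in a Poisson sampling model. If the event probabilities are known, the least expected number is exactly $\log(1/\alpha)/c$ at every error level $\alpha$, where $c$ solves an explicit equation. Our main result is that a ranking of the candidates is almost as useful as this knowledge. When the ranking is correct, the minimax expected number of reviews is $\{\log(1/\alpha)+\Theta(\log^{1/3}(1/\alpha))\}/c$, with constants that do not depend on the budget, the number of strata or the rarity of the events. The method keeps its coverage for any ranking, competes with the best design that follows that ranking, and is monotone across event categories. The analysis also yields a strictly proper score for sampling quality. For a fixed budget and level, a two-round version of the design makes the exponential bootstrap interval valid in finite samples and, for a correct ranking, shortest to first order.
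\end{abstract}

\section{Introduction}

Before new driving software is released, its developer has to show that certain undesirable events are rare enough. The evidence comes from a large pool of simulated run segments, of which people can review only a small fraction. A machine learning model scores the segments, and importance sampling directs the reviews toward high scores. \citet{chen} describe the resulting data by a compound Poisson model and propose the exponential bootstrap (EB) confidence interval (CI). They find that all the intervals they compare can undercover when sampling follows the score too greedily, and they leave open how sampling quality should be quantified.

These difficulties lead to a more basic question: how many reviews does a given conclusion require, and where should they be spent? If there are no events at all, the answer is the rule of three. Showing that the rate is below $\theta_0$ with confidence $1-\alpha$ then takes $\ell/\theta_0$ uniformly sampled reviews, where
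\[
\ell=\log(1/\alpha).
\]
This calculation underlies the failure-free mileage requirement of \citet{kalra}. In practice events do occur, and their probability $r(v)$ varies by orders of magnitude with the score rank $v\in[0,1]$. Moreover, $r$ must be learned from the same few events that support the conclusion.

In this paper we answer the question in that setting. Let $u_c(y)$ be the root $u>y$ of $u-y-y\log(u/y)=c$. An analyst who knows $r$ needs exactly $\ell/c$ reviews on average, where $\int u_c(r(v))\,dv=\theta_0$ (Theorem~\ref{thm:exact}). Our main result concerns an analyst who knows only the order of the candidates. Over all nonincreasing $r$ for which $\ell/c$ reviews would suffice with full knowledge, the minimax expected number of reviews is
\begin{equation}\label{eq:main}
\frac{\ell+\Theta(\ell^{1/3})}{c},
\end{equation}
with universal constants (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The upper bound holds for every $\alpha<1/2$, and the lower bound for all $\alpha$ below a universal threshold. The relative cost of learning therefore does not grow as events become rarer or as the pool is stratified more finely. We also identify a score that measures sampling quality (Theorem~\ref{thm:quality}), and give a design under which EB is optimal at conventional confidence levels (Theorem~\ref{thm:eb}).

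Section 2 specifies the problem and Section 3 the model. Section 4 reviews earlier work. The methods and theorems are in Section 5, a numerical illustration is in Section 6, and Section 7 discusses limitations. The proofs are in the appendix.

\section{Rate certification: problem and data specification}

\subsection{Candidates and reviews}
Sort the candidates by score and identify each with its rank $v\in[0,1]$, the most suspicious first. Candidates are drawn with replacement, and a review at rank $v$ confirms an event with probability $r(v)$. The sampling distribution may be revised at any time. We treat the score as a black box, so coverage must hold even if $r$ is not monotone. A finite pool with fixed labels corresponds to a step function $r$ with values 0 and 1. Coverage of the pool's own rate thus needs no independence assumption on the run segments.

\subsection{Estimand}
The estimand is $\theta(r)=\int r$. Here and below, an integral without limits is over $v\in[0,1]$. Multiplying by the number of candidates per million miles gives the rate per million miles. Events may be divided into categories, for example by severity. Following \citet{chen}, we say that a method has the \emph{monotonicity property} if, on any given sample, enlarging a category never lowers its confidence limits.

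\section{The model formulation for adaptive sampling}

We measure time by review effort. Reviews occur at the points of a unit-rate Poisson process, and a review at time $t$ is drawn from a probability density $q_t$ on $[0,1]$. Confirmed events then form a point process with intensity
\begin{equation}\label{eq:model}
r(v)\,q_t(v)\,dv\,dt .
\end{equation}
We allow $r$ to be any bounded nonnegative measurable function. A \emph{procedure} chooses $q_t$ predictably from the earlier confirmed events and auxiliary randomness. It stops at a stopping time $T$ and reports an upper limit $U$. Its expected number of reviews is $E_rT$.

If $q_t\equiv q>0$ and $T\equiv n$, an event at rank $V_i$ has weight $w_i=1/\{nq(V_i)\}$. Then $\sum w_i$ is a compound Poisson Horvitz--Thompson estimator, as in \citet{chen}. Throughout, $\alpha\in(0,1/2)$ is a one-sided error level and $C$ is a universal constant that may change from line to line.

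\begin{defn}
A procedure is \emph{valid} if $P_r\{T<\infty,\ U\le\theta(r)\}\le\alpha$ for every $r$. It \emph{certifies} $\theta_0$ at $r$ if $P_r(T<\infty,\ U\le\theta_0)=1$.
\end{defn}

Certification is a test of power one in the sense of \citet{robbins}. Fixed budgets are treated in Theorem~\ref{thm:exact}(iii) and Section~\ref{sec:eb}.

Let $d(y,u)=u-y-y\log(u/y)$ be the Kullback--Leibler divergence between Poisson laws with means $y$ and $u$. For $c>0$ and $y\ge0$, let $u_c(y)>y$ solve $d(y,u)=c$. This is the Poisson upper confidence index of \citet{garivier11}. Put
\begin{equation}\label{eq:defs}
x_c(y)=\frac{u_c(y)}{u_c(y)-y},\qquad a_c(y)=\log\frac{u_c(y)}{y},\qquad \theta_c(r)=\int u_c(r).
\end{equation}
Thus $u_c(0)=c$, $x_c(0)=1$ and $a_c(0)=\infty$; we take $0\cdot\infty=0$. As $c$ increases from 0 to $\infty$, $\theta_c(r)$ increases continuously and strictly from $\theta(r)$ to $\infty$. Every benchmark $\theta_0>\theta(r)$ is therefore $\theta_c(r)$ for exactly one $c$.

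\section{Related work}

For a given design, the standard CI is the Gamma interval of \citet{fay}, which can undercover \citep{nonomiya}. \citet{vlassis} proved the validity of the test of \citet{gaffke} for a nonnegative mean, and \citet{ming} established the asymptotic efficiency of the associated interval. Coverage of EB, when its next weight bounds all possible weights, follows from the theorem of Vlassis and Thomas by a Poisson limit. We use this consequence and do not claim it as new.

Designs are usually chosen to minimize variance, which gives the square-root rule $q\propto\sqrt r$ \citep{neyman}. Adaptive and model-assisted versions are studied by \citet{carpentier} and \citet{zrnic}. Defensive mixtures protect against large weights \citep{hesterberg,owen}.

Choosing a design to minimize the expected length of a test goes back to \citet{chernoff}; see also \citet{garivier16}. The closest result to ours is that of \citet{juneja}, who test whether a linear combination of finitely many exponential family means exceeds a threshold. They show that the least favorable alternative has the same divergence in every stratum, and they attain the resulting bound as $\alpha\to0$ for each fixed instance. The form of $\theta_c(r)$ and of the optimal allocation below is the Poisson case of their solution. \citet{degenne} obtain first-order results in very general models and leave the second-order term open. Our upper bounds hold at finite $\alpha$ and uniformly over a nonparametric class, and \eqref{eq:main} gives the order of the second term for that class.

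Our upper limit is a continuous-time betting bound \citep{waudby}. Betting has been combined with stratification by \citet{spertus} and with learned labeling policies by \citet{xu}. \citet{zhou} derive growth-optimal labeling designs and show that Neyman allocation can neglect the units that restrict the bet. The absence of overshoot in one direction of a Poisson sequential test is classical \citep{dkw}. Finally, we use the monotone estimator of \citet{grenander} and the threshold representation of proper scores \citep{schervish}. A cube-root regret also occurs in online isotonic regression with bounded outcomes \citep{kotlowski}.

\section{Optimal sampling and inference}

We first define a family of samplers indexed by a guess of $r$ and show that the correct guess is exactly optimal. We then bound the cost of a wrong guess, which leads to a method for learning the design.

\subsection{The plug-in sampler and the exact review cost}

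Given a planned budget $n$, set $c=\ell/n$. The \emph{plug-in sampler} runs on an auxiliary clock $s$ and maintains a predictable guess $\rho_s(v)\ge0$ of $r(v)$. It reviews candidates at intensity $x_c(\rho_s(v))\,dv\,ds$. The effort spent by clock time $s$ is $t(s)=\int_0^s\!\int x_c(\rho_{s'})\,dv\,ds'$, which we require to be finite. Since $x_c\ge1$, we have $t(s)\ge s$. If events are confirmed at clock times $s_i$ and ranks $V_i$, the sampler reports
\begin{equation}\label{eq:U}
U_s=\frac{\ell+A_s}{s},\qquad A_s=\sum_{i:\,s_i\le s}a_c\{\rho_{s_i}(V_i)\}.
\end{equation}
For a category of events, the sum is restricted to that category.

\begin{prop}\label{prop:valid}
For every $r$ and every rule for forming the guesses, $P_r\{U_s\le\theta(r)\text{ for some }s>0\}\le\alpha$. The same holds for each category, and the limits have the monotonicity property.
\end{prop}

For a benchmark $\theta_0$, the sampler stops at $S=\inf\{s:U_s\le\theta_0\}$, having spent $T=t(S)$.

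\begin{thm}\label{thm:exact}
Let $r$ be arbitrary, $c>0$ and $\theta_0=\theta_c(r)$.
\begin{enumerate}[(i)]
\item Every valid procedure that certifies $\theta_0$ at $r$ has $E_rT\ge\ell/c$.
\item The plug-in sampler with $\rho_s\equiv r$ certifies $\theta_0$ at $r$, with $E_rT=\ell/c$.
\item Every valid procedure with $T\le n'$, where $n'\le\ell/c$, satisfies
$P_r(U\le\theta_0)\le\exp\{-(\sqrt\ell-\sqrt{cn'})^2\}$.
\end{enumerate}
\end{thm}

Thus $\theta_{\ell/n}(r)$ is the smallest benchmark that can be certified with $n$ expected reviews. It is the average of the likelihood ratio limits that the ranks would receive if \emph{each} were given the whole budget. The optimal density is proportional to $x_c(r)$. This is close to $\sqrt{r/(2c)}$ where $r\gg c$ and close to 1 where $r\ll c$, so it is a square-root rule with a specific defensive floor.

\begin{rem}\label{rem:scope}
Parts (i) and (iii) use validity only at the function $u_c(r)$, which is nonincreasing whenever $r$ is. Assuming that the ranking is correct would therefore not lower the cost. Little is gained by using negative reviews either, provided $\bar u=\sup_vu_c(r(v))$ is small. The Bernoulli divergence is $\int_y^u(\tau-y)/\{\tau(1-\tau)\}\,d\tau\le d(y,u)/(1-u)$. If $\bar u<1$, the proof of (i) thus gives $E_rT\ge(1-\bar u)\ell/c$ for procedures that choose each review individually and see every label.
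\end{rem}

\subsection{A score for sampling quality}

Define the score of a guess $\rho$ by
\begin{equation}\label{eq:Q}
Q(\rho)=c\int x_c(\rho)+\int r\,x_c(\rho)\,a_c(\rho).
\end{equation}
If the guess is held fixed until the effort reaches $n=\ell/c$, then $s=n/\int x_c(\rho)$ and $E_rU_s=Q(\rho)$. The score is therefore the expected upper limit at the planned budget. It is affine in $r$, so any Horvitz--Thompson sample gives the unbiased estimate
\[
c\int x_c(\rho)+\sum_iw_i\,x_c\{\rho(V_i)\}\,a_c\{\rho(V_i)\},
\]
even for a design that has never been run.

\begin{thm}\label{thm:quality}
Let $r$ be arbitrary.
\begin{enumerate}[(i)]
\item $0\le Q(\rho)-\theta_c(r)\le\int d(r,\rho)$, and $Q(\rho)=\theta_c(r)$ only if $\rho=r$ almost everywhere.
\item For $\theta_0=\theta_c(r)$ and any guesses,
\begin{equation}\label{eq:regret}
cE_rT\le\ell+E_r\int_0^S\{Q(\rho_s)-\theta_0\}\,ds\le\ell+E_r\int_0^S\!\!\int x_c(\rho_s)\,d(r,\rho_s)\,dv\,ds.
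\end{equation}
\item If $\rho_s$ is the posterior mean under a prior on a countable, uniformly bounded family that gives $r$ mass $\pi_0$, then $cE_rT\le\ell+\log(1/\pi_0)$.
\end{enumerate}
\end{thm}

The last term of \eqref{eq:regret} is the expected excess Poisson log-loss of the guesses on the reviewed data. A regret bound for any online learner thus becomes a bound on review cost, with constant one. Not knowing which of $K$ models is correct, for example, costs no more than replacing $\alpha$ by $\alpha/K$.

\subsection{Learning the design from a ranking}

Let $\rd$ be the slope of the least concave majorant of $R(b)=\int_0^br$ on $[0,1]$. This is the nonincreasing isotonic projection of $r$, and it equals $r$ almost everywhere when the ranking is correct. Lemma~\ref{lem:risk} shows that the least score among nonincreasing guesses is $Q(\rd)=\theta_c(\rd)$. For such guesses the excess score has two nonnegative parts. The part $Q(\rho)-\theta_c(\rd)$ is due to sampling too greedily or too defensively, and the part $\theta_c(\rd)-\theta_c(r)$ is due to the ranking. The method in Table~\ref{tab:alg} removes the first part as it runs.

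\begin{table}[ht]
\caption{The rank-based sampler with planned budget $n$ and $c=\ell/n$}\label{tab:alg}
\centering
\begin{tabular}{|l|p{12cm}|}
\hline
Sample & Review a base stream with intensity 1 and an additional stream with intensity $x_c(\rho_s(v))-1$.\\
\hline
Learn & Let $N_s(b)$ count the base-stream events before time $s$ with rank at most $b$. Let $\hat r_s$ be the slope of the least concave majorant of $N_s(\cdot)/s$ on $[0,1]$. Set $\rho_s=\max(\hat r_s,1/s)$.\\
\hline
Report & Compute $U_s$ in \eqref{eq:U} from the events of both streams.\\
\hline
\end{tabular}
\end{table}

The sampler is uniform until its first base-stream event. It needs no separate pilot sample, next weight or model for $r$.

\begin{thm}\label{thm:upper}
For every $r$, $c>0$, $\alpha<1/2$ and $\theta_0\ge\theta_c(\rd)$, the rank-based sampler is valid, certifies $\theta_0$ at $r$, and satisfies
\[
E_rT\le\frac{\ell+C\ell^{1/3}}{c}=n\,(1+C\ell^{-2/3}).
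\]
\end{thm}

Suppose that the ranking is correct and that some valid procedure, possibly tailored to $r$, certifies $\theta_0$ with $n$ expected reviews. Then $\theta_0\ge\theta_c(r)$ by Theorem~\ref{thm:exact}, so the rank-based sampler does the same with at most $n(1+C\ell^{-2/3})$. The next theorem shows that the order of this excess cannot be improved, and completes \eqref{eq:main}.

\begin{thm}\label{thm:lower}
There are universal constants $\kappa,\ell_0>0$ with the following property. Let $\ell\ge\ell_0$, $c>0$ and $\theta_0=5c/2$. If a valid procedure certifies $\theta_0$ at every nonincreasing $r$ with $\theta_c(r)=\theta_0$, then for at least one such $r$,
\[
E_rT\ge\frac{\ell+\kappa\ell^{1/3}}{c}.
\]
\end{thm}

The usual change of measure cannot prove this, since every $r$ in the theorem can individually be certified at cost exactly $\ell/c$. We instead compare two mixtures. The excess cost is at least the expected divergence between their posterior distributions, and we show that no successful design can make these posteriors agree.

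If no budget has been planned, a search over $c$ preserves the leading constant.

\begin{cor}\label{cor:search}
For every $\eta>0$ there is a valid procedure, depending only on $(\theta_0,\alpha,\eta)$, that certifies $\theta_0$ at every nonincreasing $r$ with $\theta(r)<\theta_0$. With $c^*$ defined by $\theta_{c^*}(r)=\theta_0$, it satisfies
\[
c^*E_rT\le(1+\eta)\ell+C_\eta\log\{2+\log(\theta_0/c^*)\}.
\]
\end{cor}

\subsection{Exponential bootstrap with a fixed budget}\label{sec:eb}

Now fix the total effort $n$ and consider two-sided CIs. Choose $\varepsilon\in(0,1/2]$ and put $c=1/n$. In a first round, spend effort $s=\varepsilon n$ uniformly and compute $\rho=\rho_s$ as in Table~\ref{tab:alg}. In a second round, sample with intensity
\[
p(v)=(1-\varepsilon)n\left\{(1-\varepsilon)\frac{x_c(\rho(v))}{\int x_c(\rho)}+\varepsilon\right\}.
\]
The second-round events have weights $w_i=1/p(V_i)$, which cannot exceed $w^{**}=1/\{\varepsilon(1-\varepsilon)n\}$. Let $e_0,e_1,\dots$ be independent standard exponential variables. The EB limits $L$ and $U$ are the $\alpha$-quantile of $\sum w_ie_i$ and the $(1-\alpha)$-quantile of $w^{**}e_0+\sum w_ie_i$, given the data. Write $z=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function.

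\begin{thm}\label{thm:eb}
\begin{enumerate}[(i)]
\item For every $r$, $n$ and category, each EB limit has error probability at most $\alpha$. The interval has the monotonicity property.
\item For every $r$ and $n$, there is a random variable $\Xi\ge0$ such that
\[
U-L\le\frac{2z}{1-\varepsilon}\,\frac{\int\sqrt{\rd}}{\sqrt n}+\Xi,\qquad E_r\Xi\le\frac{C_\alpha}{\varepsilon n}.
\]
\item Let $r_n$ be any sequence with $\sqrt n\int\sqrt{r_n}\to\infty$, and put $\sigma_n=n^{-1/2}\int\sqrt{r_n}$. Let $[L_n,U_n]$ come from any adaptive design with $T\le n$, each limit having error probability at most $\alpha$ for every $r$. Then for $0<y<z$,
\[
\limsup_{n\to\infty}P_{r_n}(U_n-L_n\le2y\sigma_n)\le2\Phi(y-z)<1 .
\]
\end{enumerate}
\end{thm}

With a correct ranking and $\varepsilon\to0$ slowly, EB thus has length at most $2z\sigma_n\{1+o_P(1)\}$, and no design or method can lower this constant. A term of order $1/n$ is also unavoidable. Apply Theorem~\ref{thm:exact}(iii) with $c=(\sqrt\ell-\sqrt{\log2})^2/n$. Since $\theta_c(r)\ge\theta(r)+c$, every valid upper limit with $T\le n$ exceeds $\theta(r)+c$ with probability at least $1/2$, at every $r$.

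\subsection{Multi-stage sampling and differences of rates}

The exact cost formula extends to multi-stage pipelines and to paired comparisons of two software versions. Consider finitely many cells $j$. Sampling cell $j$ at rate $p_j$ produces events of sign $+1$ and $-1$ (regressions and improvements) at rates $p_jr_j^+$ and $p_jr_j^-$. The estimand is $\theta=\sum_j(r_j^+-r_j^-)$.

Cost accrues at rate $\mathcal C(p)$, where $\mathcal C$ is finite, convex, positively homogeneous, nondecreasing, and positive for $p\ne0$. Simulation followed by review gives $\mathcal C(p)=\sum_ik_i\max_{j\in I_i}p_j+\sum_jf_jp_j$. Here $I_i$ lists the cells arising from segments of type $i$, while $k_i$ and $f_j$ are simulation and review costs.

\begin{prop}\label{prop:ext}
For $c>0$, let
\[
\theta_0=\min_{x_j\ge1}\Big[c\,\mathcal C(x)-\sum_jx_j\{r_j^+\log(1-1/x_j)+r_j^-\log(1+1/x_j)\}\Big].
\]
The least expected cost of certifying $\theta_0$ at $r$ by a valid procedure lies between $\ell/c$ and $(\ell+\log2)/c$. It equals $\ell/c$ if $r^-=0$. The upper bounds are achieved by sampling at the minimizing rates.
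\end{prop}

\section{Numerical illustration}

The numbers in this section are evaluations of the formulas above. Table~\ref{tab:values} shows the transition from uniform to square-root sampling.

\begin{table}[ht]
\caption{Optimal relative sampling intensity and upper confidence index}\label{tab:values}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Event probability $y/c$ & 0 & 0.149 & 3.26 & 173.9 & 19734\\
\hline
Intensity $x_c(y)$ & 1 & 1.11 & 2 & 10 & 100\\
\hline
Index $u_c(y)/c$ & 1 & 1.49 & 6.52 & 193.2 & 19933\\
\hline
\end{tabular}
\end{table}

Take $\alpha=0.05$ and $n=10^4$, so that $c\approx3.0\times10^{-4}$. Suppose $r=173.9c\approx0.052$ on the top 1\% of the candidates and $r=0$ elsewhere. Then $\theta\approx5.2\times10^{-4}$, and the smallest certifiable benchmark is $\theta_0\approx2.92c\approx8.8\times10^{-4}$. The optimal design spends only 9.2\% of its reviews on the top 1\%, although all the events are there. The other reviews are needed to rule out events elsewhere.

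By the proof of Theorem~\ref{thm:exact}(i), a fixed density $q$ needs at least $\ell/\int q\,d(r,u)$ reviews, for any $u$ with $\theta(u)=\theta_0$. Taking $u\propto r$ shows that uniform sampling needs at least $3.5n$. Next take $u=r$ on the top 1\% and constant elsewhere. Designs that spend 50\% or 90\% of their reviews on the top 1\% then need at least $1.6n$ or $8.3n$. The variance-optimal design spends everything there and cannot certify any benchmark.

\section{Discussion}

We have determined the cost of certifying a rare-event rate under adaptive importance sampling, and the order of the extra cost of knowing only a ranking. The results suggest treating undercoverage as a design problem. With the floor that optimality itself requires, finite-sample coverage holds for any score and no next weight has to be estimated. Competing samplers can be compared through \eqref{eq:Q}.

Several limitations remain. The lower bounds concern pools that are not depleted by sampling and, apart from Remark~\ref{rem:scope}, procedures that use only the confirmed events. The constants in Theorems~\ref{thm:upper} and~\ref{thm:lower} are not optimized, and we have not run simulations. At conventional levels, Theorem~\ref{thm:upper} therefore guarantees only a bounded ratio to the optimum, and Theorem~\ref{thm:eb} is the more informative result. Corollary~\ref{cor:search} does not retain the sharp second-order term. Finally, Proposition~\ref{prop:ext} gives the optimal multi-stage design but does not address how to learn it.

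\section*{Significance Statement}

Human review limits how firmly a rare failure rate can be bounded. This paper gives the least number of reviews needed to establish a bound, and the allocation that attains it. It shows that a ranking of the candidates is enough to approach this minimum, however rare the failures are, and that a poor ranking need not compromise coverage.

\begin{thebibliography}{99}
\bibitem[Barlow et al.(1972)]{barlow} Barlow, R. E., Bartholomew, D. J., Bremner, J. M. and Brunk, H. D. (1972). \emph{Statistical Inference under Order Restrictions}. Wiley.
\bibitem[Carpentier et al.(2015)]{carpentier} Carpentier, A., Munos, R. and Antos, A. (2015). Adaptive strategy for stratified Monte Carlo sampling. \emph{J. Mach. Learn. Res.} 16.
\bibitem[Chen et al.(2026)]{chen} Chen, A., Zhou, R. R., Lee, J. J., Chamandy, N. and Hohnhold, H. (2026). Confidence intervals for rate estimation with importance sampling in autonomous vehicle evaluation. arXiv:2604.03827.
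\bibitem[Chernoff(1959)]{chernoff} Chernoff, H. (1959). Sequential design of experiments. \emph{Ann. Math. Statist.} 30.
\bibitem[Degenne and Serr\'e(2026)]{degenne} Degenne, R. and Serr\'e, G. (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.
\bibitem[Dvoretzky et al.(1953)]{dkw} Dvoretzky, A., Kiefer, J. and Wolfowitz, J. (1953). Sequential decision problems for processes with continuous time parameter. Testing hypotheses. \emph{Ann. Math. Statist.} 24.
\bibitem[Fay and Feuer(1997)]{fay} Fay, M. P. and Feuer, E. J. (1997). Confidence intervals for directly standardized rates: a method based on the gamma distribution. \emph{Stat. Med.} 16.
\bibitem[Gaffke(2005)]{gaffke} Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14.
\bibitem[Garivier and Capp\'e(2011)]{garivier11} Garivier, A. and Capp\'e, O. (2011). The KL-UCB algorithm for bounded stochastic bandits and beyond. \emph{Proc. COLT}.
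\bibitem[Garivier and Kaufmann(2016)]{garivier16} Garivier, A. and Kaufmann, E. (2016). Optimal best arm identification with fixed confidence. \emph{Proc. COLT}.
\bibitem[Grenander(1956)]{grenander} Grenander, U. (1956). On the theory of mortality measurement, II. \emph{Skand. Aktuarietidskr.} 39.
\bibitem[Hesterberg(1995)]{hesterberg} Hesterberg, T. (1995). Weighted average importance sampling and defensive mixture distributions. \emph{Technometrics} 37.
\bibitem[Jacod and Shiryaev(2003)]{jacod} Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem[Juneja and Krishnasamy(2019)]{juneja} Juneja, S. and Krishnasamy, S. (2019). Sample complexity of partition identification using multi-armed bandits. \emph{Proc. COLT}. arXiv:1811.05654.
\bibitem[Kalra and Paddock(2016)]{kalra} Kalra, N. and Paddock, S. M. (2016). Driving to safety: how many miles of driving would it take to demonstrate autonomous vehicle reliability? \emph{Transp. Res. A} 94.
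\bibitem[Kot{\l}owski et al.(2016)]{kotlowski} Kot{\l}owski, W., Koolen, W. M. and Malek, A. (2016). Online isotonic regression. \emph{Proc. COLT}.
\bibitem[Ming et al.(2026)]{ming} Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.
\bibitem[Neyman(1934)]{neyman} Neyman, J. (1934). On the two different aspects of the representative method. \emph{J. Roy. Statist. Soc.} 97.
\bibitem[Nonomiya(2026)]{nonomiya} Nonomiya, Y. (2026). The Fay--Feuer gamma interval for weighted sums of Poisson counts is not always conservative. arXiv:2612.07978.
\bibitem[Owen and Zhou(2000)]{owen} Owen, A. and Zhou, Y. (2000). Safe and effective importance sampling. \emph{J. Amer. Statist. Assoc.} 95.
\bibitem[Robbins and Siegmund(1974)]{robbins} Robbins, H. and Siegmund, D. (1974). The expected sample size of some tests of power one. \emph{Ann. Statist.} 2.
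\bibitem[Schervish(1989)]{schervish} Schervish, M. J. (1989). A general method for comparing probability assessors. \emph{Ann. Statist.} 17.
\bibitem[Spertus et al.(2024)]{spertus} Spertus, J. V., Sridhar, M. and Stark, P. (2024). Sequential stratified inference for the mean. arXiv:2409.06680.
\bibitem[van der Vaart(1998)]{vaart} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press.
\bibitem[Vlassis and Thomas(2026)]{vlassis} Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. Preprint.
\bibitem[Waudby-Smith and Ramdas(2024)]{waudby} Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. Ser. B} 86.
\bibitem[Xu et al.(2024)]{xu} Xu, Z., Karampatziakis, N. and Mineiro, P. (2024). Active, anytime-valid risk controlling prediction sets. arXiv:2406.10490.
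\bibitem[Zhou et al.(2026)]{zhou} Zhou, D., Xie, J. and Liu, Y. (2026). Optimal labelling designs for sequential decisions on language model updates. arXiv:2611.29416.
\bibitem[Zrnic and Cand\`es(2024)]{zrnic} Zrnic, T. and Cand\`es, E. J. (2024). Active statistical inference. \emph{Proc. ICML}.
\end{thebibliography}

\appendix
\section{Proofs}

We drop the subscript $c$ from the functions $u,x,a$ and put $g=1/x=1-e^{-a}$ and $\varphi=-u''$. Dividing all rates by $c$ and multiplying both clocks by $c$ reduces any statement to the case $c=1$.

\subsection{Some basics for the proofs}

\begin{lemma}\label{lem:basic}
The function $x$ increases from 1 to $\infty$. For $y>0$, with all functions evaluated at $y$:
\begin{enumerate}[(i)]
\item $ya^2\le2c$ and $g\le\min(1,\sqrt{2c/y})$;
\item $\max(c,\sqrt{2cy})\le u-y\le c+\sqrt{2cy}$, and hence $x\le1+\sqrt{y/(2c)}$;
\item $u'=xa$, $\;u=cx+yu'$, $\;1+g/2\le u'<u/y$, and $\;0<\varphi\le g/y$.
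\end{enumerate}
\end{lemma}

\begin{proof}
The defining equation reads $c=y(e^a-1-a)$. So $a$ decreases from $\infty$ to 0 and $ya^2\le2c$. Together with $g\le a$, this gives the first claim and (i). Part (ii) follows from $u-y=c+ya$, part (i), and $d(y,u)\le(u-y)^2/(2y)$.

Implicit differentiation gives $gu'=a$, so $cx+yu'=x(c+ya)=u$. Also $u'=-g^{-1}\log(1-g)$ lies in $[1+g/2,\,1/(1-g))$, and $1/(1-g)=u/y$. Differentiate $gu'=a$, using $a'=-(1-yu'/u)/y$ and $g'=(y/u)a'$. The result is $g\varphi=(1-yu'/u)^2/y$. Since $0<1-yu'/u\le g$, the last claim follows.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:valid} and Theorems \ref{thm:exact} and \ref{thm:quality}}

\begin{proof}[Proof of Proposition \ref{prop:valid}]
The process $\sum_{s_i\le s}g\{\rho_{s_i}(V_i)\}$ has compensator $\theta(r)s$, because $gx=1$. Hence
\[
\exp\{\theta(r)s-A_s\}=e^{\theta(r)s}\prod_{s_i\le s}[1-g\{\rho_{s_i}(V_i)\}]
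\]
is the stochastic exponential of a martingale with jumps at least $-1$. It is a nonnegative local martingale starting at 1. By Ville's inequality, the probability that it ever reaches $e^\ell$ is at most $\alpha$. This is the coverage claim. The same argument applies to the events of one category. Monotonicity holds because $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quality}]
By Lemma~\ref{lem:basic}(iii), the integrand of $Q(\rho)$ at a point where $r=y$ and $\rho>0$ is
\begin{equation}\label{eq:tangent}
u(\rho)+u'(\rho)(y-\rho)=u(y)+\int_y^\rho(\tau-y)\varphi(\tau)\,d\tau .
\end{equation}
Since $d(y,\rho)=\int_y^\rho(\tau-y)\tau^{-1}d\tau$ and $0<\varphi(\tau)\le1/\tau$, part (i) follows. Points with $\rho=0$ are immediate.

For any $\theta_0$ and any stopping time $S'$ with $t(S')$ bounded, compensation of $A$ gives
\begin{equation}\label{eq:identity}
E(\theta_0S'-A_{S'})=cE\,t(S')-E\int_0^{S'}\{Q(\rho_s)-\theta_0\}\,ds,
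\end{equation}
where both sides may be $-\infty$. The process $\theta_0s-A_s$ has no upward jumps, so it is at most $\ell$ up to and including time $S$. With $S_k=\min\{S,t^{-1}(k)\}$ we obtain
\begin{equation}\label{eq:trunc}
cE\,t(S_k)\le\ell+E\int_0^{S_k}\{Q(\rho_s)-\theta_0\}\,ds .
\end{equation}
For $\theta_0=\theta_c(r)$ the integrand is nonnegative. Monotone convergence, part (i) and $x\ge1$ then give (ii).

For (iii), the intensity of the events under the Bayes mixture is $\rho_sx(\rho_s)$. The last term of \eqref{eq:regret}, with $S_k$ in place of $S$, is therefore the Kullback--Leibler divergence of $P_r$ from the mixture up to time $S_k$. The density of $P_r$ with respect to the mixture is at most $1/\pi_0$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $P'$ be the law under the function $u(r)$, whose integral is $\theta_0$. By the likelihood formula for point processes \citep[Ch.~III]{jacod}, the log likelihood ratio of $P_r$ to $P'$ up to effort $t$ is
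\[
\Lambda_t=\int_0^t\!\!\int\{u(r)-r\}q_{t'}\,dv\,dt'-\sum_{t_i\le t}a\{r(V_i)\}.
\]
Since $d(r,u(r))\equiv c$, the process $\Lambda_t-ct$ is a $P_r$-martingale, whatever the design. By Lemma~\ref{lem:basic}(i) its predictable variation is at most $2ct$. Hence $E_r\Lambda_T=cE_rT$ whenever $E_rT<\infty$.

Let $G=\{T<\infty,\ U\le\theta_0\}$. Validity gives $E_r(e^{-\Lambda_T}1_G)\le P'(G)\le\alpha$. If $P_r(G)=1$, Jensen's inequality gives (i). Part (ii) follows from (i) and Theorem~\ref{thm:quality}(ii).

For (iii), continue sampling until $T=n'$ without changing $U$. For $\lambda>0$,
\[
\lambda\{u(r)-r\}+r\{e^{-\lambda a(r)}-1\}\le\lambda c+\lambda^2r\,a(r)^2/2\le c\lambda(1+\lambda).
\]
The exponential supermartingale for $\lambda\Lambda_t$ therefore gives $E_re^{\lambda\Lambda_T}\le e^{cn'\lambda(1+\lambda)}$. By H\"older's inequality,
\[
P_r(G)\le\{E_r(e^{-\Lambda_T}1_G)\}^{\lambda/(1+\lambda)}(E_re^{\lambda\Lambda_T})^{1/(1+\lambda)}\le\exp\Big(-\frac{\lambda\ell}{1+\lambda}+cn'\lambda\Big).
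\]
Take $1+\lambda=\sqrt{\ell/(cn')}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

The base-stream events form a Poisson process with intensity $r(v)\,dv\,ds$, regardless of the guesses. Since $\int\rho_s\le\{N_s(1)+1\}/s$, Lemma~\ref{lem:basic}(ii) gives $\int x(\rho_s)\le1+[\{N_s(1)+1\}/(2cs)]^{1/2}$. So $t(s)$ is finite and Proposition~\ref{prop:valid} applies. The main step is a risk bound that does not depend on the size of $r$. We write $\|Y\|_2=(EY^2)^{1/2}$.

\begin{lemma}\label{lem:risk}
Every bounded nonincreasing $\rho$ satisfies $Q(\rho)\ge Q(\rd)=\theta_c(\rd)$. The guess in Table~\ref{tab:alg} satisfies, for every $s>0$,
\[
\|Q(\rho_s)-\theta_c(\rd)\|_2\le Cc^{1/3}s^{-2/3}.
\]
\end{lemma}

\begin{proof}
Take $c=1$. Let $R^\downarrow$ be the least concave majorant of $R$, and let $b_\tau$ be the Lebesgue measure of $\{\rd>\tau\}$. We use two standard facts about concave majorants \citep{barlow}. First, $R(b_\tau)=R^\downarrow(b_\tau)$, and $b_\tau$ maximizes $R(b)-\tau b$ over $[0,1]$. Second, $\int rf(\rd)=\int\rd f(\rd)$ for Borel $f\ge0$. The second fact and Lemma~\ref{lem:basic}(iii) give $Q(\rd)=\theta_1(\rd)$.

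\emph{Step 1: reduction to thresholds.} Put
\[
D_\tau(b)=\{R(b_\tau)-\tau b_\tau\}-\{R(b)-\tau b\}\ge0.
\]
Let $\rho$ be nonincreasing, bounded and bounded away from 0, and let $\hat b_\tau$ be the measure of $\{\rho>\tau\}$. By \eqref{eq:tangent} and Fubini's theorem,
\begin{equation}\label{eq:threshold}
Q(\rho)-Q(\rd)=\int_0^\infty\!\varphi(\tau)\int(\tau-r)(1_{\rho>\tau}-1_{\rd>\tau})\,dv\,d\tau=\int_0^\infty\varphi(\tau)D_\tau(\hat b_\tau)\,d\tau .
\end{equation}
Fubini's theorem applies because $\varphi(\tau)\le1/\tau$ and $\int r|\log\rd|=\int\rd|\log\rd|<\infty$. This proves the first claim for such $\rho$. For general $\rho$, apply it to $\max(\rho,\epsilon)$ and let $\epsilon\downarrow0$.

\emph{Step 2: one threshold.} Now let $\rho=\rho_s$, and write $D=D_\tau(\hat b_\tau)$. If $\tau<1/s$, then $\hat b_\tau=1$ and $D\le\tau\le\tau^{1/3}s^{-2/3}$. Suppose that $\tau\ge1/s$. Then $\hat b_\tau$ maximizes $N_s(b)-s\tau b$, so $Z=N_s-sR$ satisfies
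\begin{equation}\label{eq:basicineq}
Z(\hat b_\tau)-Z(b_\tau)\ge sD.
\end{equation}
Put $\delta=\delta(\tau)=\frac12\tau(s\tau)^{-1/3}\le\tau/2$, and let $h=h(\tau)$ be the measure of $\{|\rd-\tau|\le\delta\}$. Since $R\le R^\downarrow$, $D$ is at least the integral of $|\rd-\tau|$ between $b_\tau$ and $\hat b_\tau$. Hence $|\hat b_\tau-b_\tau|\le h+D/\delta$, and
\begin{equation}\label{eq:margin}
|R(\hat b_\tau)-R(b_\tau)|\le\tau|\hat b_\tau-b_\tau|+D\le\tau h+(1+\tau/\delta)D .
\end{equation}
Let $\lambda=1/\{2(1+\tau/\delta)\}$ and
\[
\xi=\sup_b\big[\lambda\{Z(b)-Z(b_\tau)\}-\lambda^2s|R(b)-R(b_\tau)|\big]\ge0 .
\]
We have $e^{\pm\lambda}-1\mp\lambda\le\lambda^2$. Ville's inequality for the exponential Poisson martingale on each side of $b_\tau$ gives $P(\xi>y)\le2e^{-y}$, so $\|\xi\|_2\le2$. By \eqref{eq:basicineq} and \eqref{eq:margin}, $\lambda sD\le\xi+\lambda^2s\tau h+\lambda sD/2$. Thus $D\le4(1+\tau/\delta)\xi/s+\delta h$. As $1+\tau/\delta\le3(s\tau)^{1/3}$, we conclude that for all $\tau>0$,
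\begin{equation}\label{eq:one}
\|D_\tau(\hat b_\tau)\|_2\le24\,\tau^{1/3}s^{-2/3}+\delta(\tau)h(\tau)1_{\tau\ge1/s}.
\end{equation}

\emph{Step 3: integration.} Insert \eqref{eq:one} in \eqref{eq:threshold} by Minkowski's inequality, and use $\varphi\le g/\tau$. The first term contributes at most $24s^{-2/3}\int_0^\infty g(\tau)\tau^{-2/3}d\tau$. This integral is finite by Lemma~\ref{lem:basic}(i). The second term contributes at most
\[
\int\!\int_{1/s}^\infty\frac{g(\tau)}{2(s\tau)^{1/3}}\,1\{|\rd(v)-\tau|\le\delta(\tau)\}\,d\tau\,dv .
\]
Fix $v$ and put $y=\rd(v)$. The indicator vanishes if $y=0$. Otherwise it forces $2y/3\le\tau\le2y$, and so restricts $\tau$ to a set of length at most $2\delta(2y)=(2y)^{2/3}s^{-1/3}$. Since $g(\tau)\le(2/\tau)^{1/3}$, the integrand there is at most $s^{-1/3}(2y/3)^{-2/3}$. The inner integral is therefore at most $3^{2/3}s^{-2/3}$.
\end{proof}

To prove the theorem it suffices to take $\theta_0=\theta_c(\rd)$ and $c=1$. Let $m=E\,t(S_k)<\infty$. Since $S_k\le t(S_k)$, we have $P(S_k>s)\le m/s$. By \eqref{eq:trunc}, Lemma~\ref{lem:risk} and the Cauchy--Schwarz inequality,
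\[
m\le\ell+C\int_0^\infty s^{-2/3}\min(1,m/s)^{1/2}\,ds=\ell+9Cm^{1/3}.
\]
As $\ell>\log2$, this gives first $m\le C'\ell$ and then $m\le\ell+C''\ell^{1/3}$, with universal constants. Let $k\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Take $c=1$, $K=\lceil\ell^{1/3}\rceil$ and $\delta=1/(4K)$. Divide $[0,1]$ into $K$ equal blocks and put $\bar u_j=3-(j-\frac12)/K$. For $\omega\in\{0,1,2\}^K$, let $u^\omega$ equal $\bar u_j+\omega_j\delta$ on the left half of block $j$ and $\bar u_j-\omega_j\delta$ on the right half. This function is nonincreasing, takes values in $[2,3]$ and has integral $5/2$.

Let $\psi$ be the inverse of $u_1$, which is smooth, positive and increasing on $[2,3]$. Then $r^\omega=\psi(u^\omega)$ is nonincreasing and $\theta_1(r^\omega)=5/2$. We may assume that $E_{r^\omega}T\le2\ell$ for all $\omega$, since otherwise there is nothing to prove.

Draw $\omega$ uniformly and generate the data under $r^\omega$. Below, $E$ refers to this joint law. The event $G=\{T<\infty,\ U\le5/2\}$ has probability one.

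\emph{Step 1: the excess cost as a divergence between posteriors.} Let $\bar P$ and $\bar P'$ be the laws of the stopped data under the uniform mixtures of the $r^\omega$ and of the $u^\omega$. Let $\pi$ and $\pi'$ be the corresponding posteriors of $\omega$. The likelihood factorizes over blocks, so both posteriors are product measures, with factors $\pi_j$ and $\pi_j'$. By Bayes' formula, the log likelihood ratio of $r^\omega$ to $u^\omega$ is
\[
\Lambda_T=\log\frac{d\bar P}{d\bar P'}+\log\frac{\pi(\omega)}{\pi'(\omega)} .
\]
As in the proof of Theorem~\ref{thm:exact}, $E\Lambda_T=ET$. Validity gives $\bar P'(G)\le\alpha$, so the first term on the right has expectation at least $\ell$ by Jensen's inequality. Hence
\begin{equation}\label{eq:post}
ET\ge\ell+E\sum_{j=1}^K\mathrm{KL}(\pi_j,\pi_j').
\end{equation}

\emph{Step 2: many blocks receive moderate effort.} Let $m_{j\pm}$, $N_{j\pm}$ and $r_{j\pm}$ be the effort up to $T$, the event count and the value of $r^\omega$ in the left ($+$) and right ($-$) halves of block $j$. Put $m_j=m_{j+}+m_{j-}$. Call the block
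\begin{itemize}
\item \emph{light} if $m_j\le\ell/(20K)$;
\item \emph{heavy} if $m_j>16\ell/K$;
\item \emph{noisy} if it is not heavy and $|N_{j\pm}-m_{j\pm}r_{j\pm}|>20K$ for at least one sign;
\item \emph{good} otherwise.
\end{itemize}
Since $ET\le2\ell$, the expected number of heavy blocks is at most $K/8$.

Stop the two compensated counts of block $j$ at $T$, or earlier if the effort in that block exceeds $16\ell/K$. Their second moments sum to at most $48\ell/K\le48K^2$. By Chebyshev's inequality, the expected number of noisy blocks is at most $48K/400\le K/8$.

Let $J$ be a union of at least $K/4$ blocks. The function $r^\omega+10\cdot1_J$ has integral at least $5/2$, so it gives $G$ probability at most $e^{-\ell}$. If all blocks of $J$ are light, its likelihood ratio to $r^\omega$ is at least $e^{-\ell/2}$. Under $r^\omega$, the probability that all blocks of $J$ are light is thus at most $e^{-\ell/2}$. By a union bound, at least $K/4$ blocks are light with probability at most $2^Ke^{-\ell/2}$, which tends to 0. For large $\ell$, the expected number of good blocks is therefore at least $K/3$.

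\emph{Step 3: the posteriors differ on every good block.} For $i\in\{0,1,2\}$, write $u^i_\pm=\bar u_j\pm i\delta$ and $r^i_\pm=\psi(u_\pm^i)$. Then
\[
\pi_j(i)\propto\prod_\pm(r^i_\pm)^{N_{j\pm}}e^{-m_{j\pm}r^i_\pm},\qquad
\pi_j'(i)\propto\prod_\pm(u^i_\pm)^{N_{j\pm}}e^{-m_{j\pm}u^i_\pm}.
\]
On a good block, for large $\ell$, we have $K^2/40\le m_j\le16K^2$ and $N_{j\pm}=m_{j\pm}\psi(\bar u_j)+O(K)$. All implied constants are universal. It follows that
\[
\log\frac{\pi_j(i)}{\pi_j(\omega_j)}=\sum_\pm\Big\{(N_{j\pm}-m_{j\pm}r_{j\pm})\log\frac{r^i_\pm}{r_{j\pm}}-m_{j\pm}\,d(r_{j\pm},r^i_\pm)\Big\}=O(K\delta+K^2\delta^2)=O(1).
\]
So the three probabilities $\pi_j(i)$ are bounded below by a universal positive constant.

Let $f(i)=\log\{\pi_j(i)/\pi_j'(i)\}$. Taylor expansion at $\bar u_j$ gives
\begin{align*}
f(0)-2f(1)+f(2)&=\delta^2m_j\big[\psi(\bar u_j)\{(\log\psi)''(\bar u_j)+\bar u_j^{-2}\}-\psi''(\bar u_j)\big]+O(1/K)\\
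&=\delta^2m_j\,\psi(\bar u_j)\left\{\frac1{\bar u_j^2}-\frac{\psi'(\bar u_j)^2}{\psi(\bar u_j)^2}\right\}+O(1/K).
\end{align*}
The inequality $u'<u/y$ in Lemma~\ref{lem:basic} says that $\psi'(w)/\psi(w)>1/w$. By continuity on $[2,3]$, the last expression in braces is at most a negative universal constant. Also $\delta^2m_j\ge1/640$. For large $\ell$, $\max_i|f(i)|$ is thus bounded away from zero.

Since the $\pi_j(i)$ are bounded below, the total variation distance between $\pi_j$ and $\pi_j'$ is bounded away from zero as well. Pinsker's inequality gives $\mathrm{KL}(\pi_j,\pi_j')\ge3\kappa$ for a universal $\kappa\in(0,1)$. By \eqref{eq:post} and Step 2, $ET\ge\ell+\kappa K$, and the same bound holds for at least one $\omega$. \qed

\subsection{Proof of Corollary \ref{cor:search}}

Fix $\varepsilon\in(0,1/10]$. A \emph{$(c,m)$-test} is a fresh run of the rank-based sampler with constant $c$ up to effort $m/c$. It passes if $\theta_0s-A_s\ge(1-\varepsilon)m$ at the end. Let $r$ be nonincreasing and $m\ge1$.

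Put $Y=\theta_c(r)s-A_s$ at the end of the run. By \eqref{eq:identity}, Lemma~\ref{lem:risk} and $s\le m/c$, we have $EY\ge m-Cm^{1/3}$. Theorem~\ref{thm:exact}(iii), applied to \eqref{eq:U} at level $e^{-y}$, gives $P(Y\ge y)\le\exp\{-(\sqrt y-\sqrt m)^2\}$ for $y\ge m$. Hence $E(Y-m)_+\le1+\sqrt{\pi m}$, and so $E(m-Y)_+\le C\sqrt m$. If $c\le c^*$, the test therefore fails with probability at most $C/(\varepsilon\sqrt m)$.

If $c\ge(1+\varepsilon)^4c^*$, Theorem~\ref{thm:exact}(iii) applied with $c^*$ shows that the test passes with probability at most
\[
\exp[-m\{\sqrt{1-\varepsilon}-(1+\varepsilon)^{-2}\}^2]\le e^{-\varepsilon^2m}.
\]

For $k\ge1$, let $c_k=\theta_0(1+\varepsilon)^{-k}$ and $m_k=H\log(k+1)$, where $H\ge2$ is large and depends only on $\varepsilon$. Stage $k$ runs a short $(c_k,m_k)$-test. If this passes, it runs a long $(c_{k+4},(\ell+m_k)/(1-\varepsilon))$-test. If that also passes, the procedure stops and reports $U=\theta_0$. When the true rate is at least $\theta_0$, Proposition~\ref{prop:valid} bounds the probability of stopping by $\alpha\sum_k(k+1)^{-H}\le\alpha$. So the procedure is valid.

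Let $n_k$ be the cost of the long test at stage $k$, so that $n_k\le n_{k+1}\le2n_k$. Let $k^*$ be the first $k\ge1$ with $c_{k+4}\le c^*$. For large $H$, the bounds above have three consequences.
\begin{itemize}
\item The expected number of long tests before stage $k^*$ is at most $\varepsilon$.
\item From stage $k^*$ on, each long test passes with probability at least $1-\varepsilon$. The expected number of long tests in stages $k^*,\dots,k^*+4$ is thus at most $1/(1-\varepsilon)$.
\item Stage $k^*+4+j$ is reached with probability at most $(2\varepsilon)^j$.
\end{itemize}
The long tests therefore cost at most $(1+C\varepsilon)n_{k^*+4}$ in expectation. By geometric summation, the short tests cost at most $Cm_{k^*+4}/(\varepsilon c_{k^*+4})$. Since $c^*\le\theta_0$, we have $c_{k^*+8}\ge(1+\varepsilon)^{-9}c^*$ and $k^*\le1+\log(\theta_0/c^*)/\log(1+\varepsilon)$. Take $\varepsilon$ small in terms of $\eta$. \qed

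\subsection{Proof of Theorem \ref{thm:eb}}

\emph{Part (i).} We use the following theorem of \citet{vlassis}. If $X_1,\dots,X_m$ are independent and nonnegative with means at most 1, and are independent of the $e_i$, then $\Pi=P\{\sum_{i=1}^m(X_i-1)e_i\le e_0\mid X\}$ satisfies $P(\Pi\le\beta)\le\beta$ for all $\beta\in(0,1)$.

Condition on the first round and let $\theta$ be the rate of the category. The case $\theta=0$ is trivial. Otherwise the sample consists of a Poisson number, with mean $\mu$ say, of independent weights whose total has mean $\theta$. Let $W_1,\dots,W_m$ be independent, each equal to such a weight with probability $\mu/m$ and to 0 otherwise. As $m\to\infty$, their nonzero values converge in total variation to the Poisson sample.

Apply the theorem with $X_i=mW_i/\theta$, and then with $X_i=(w^{**}-W_i)/(w^{**}-\theta/m)$. With $\Gamma_m=(e_0+\dots+e_m)/m$, the two statistics are
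\[
P\Big(\sum W_ie_i\le\theta\Gamma_m\ \Big|\ W\Big),\qquad P\Big(w^{**}e_0+\sum W_ie_i\ge\theta\Gamma_m\ \Big|\ W\Big).
\]
For each fixed list of nonzero weights, they converge to the same probabilities with $\Gamma_m$ replaced by 1, since neither sum has an atom at $\theta$. By Fatou's lemma each limit $\Pi$ satisfies $P(\Pi<\beta)\le\beta$ for all $\beta$, and hence $P(\Pi\le\alpha)\le\alpha$. If $L>\theta$, the first limit is at most $\alpha$; if $U\le\theta$, the second is. This proves coverage. Monotonicity holds because each added event increases both sums.

\emph{Part (ii).} Put $X=\int x(\rho)$, $J=\int\sqrt{\rd}$ and $\Delta=Q(\rho)-\theta_c(\rd)\ge0$. Lemma~\ref{lem:risk} gives $E\Delta\le C\varepsilon^{-2/3}/n$. By Lemma~\ref{lem:basic}(ii) and (iii),
\[
\Big\{2cX\int\frac r{x(\rho)}\Big\}^{1/2}\le cX+\frac12\int\frac r{x(\rho)}\le Q(\rho)-\theta(r)\le\sqrt{2c}\,J+c+\Delta .
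\]
Since $c=1/n$, the conditional standard deviation $\sigma=(\int r/p)^{1/2}$ of $\sum w_i$ satisfies
\[
(1-\varepsilon)\sigma\le J/\sqrt n+(c+\Delta)/\sqrt2 .
\]
Given the first round, $\hat\sigma^2=\sum w_i^2$ has mean $\sigma^2$ and variance $\int r/p^3\le(w^{**}\sigma)^2$. Hence $E|\hat\sigma-\sigma|\le w^{**}$.

Consider a weighted sum of independent standard exponentials with weights at most $w^{**}$ and standard deviation $\varsigma$. Its $\alpha$- and $(1-\alpha)$-quantiles lie within $z\varsigma+C_\alpha w^{**}$ of its mean. This follows from the Berry--Esseen theorem when $\varsigma/w^{**}$ exceeds a constant depending on $\alpha$, and from Chebyshev's inequality otherwise. Thus $U-L\le2z\hat\sigma+C_\alpha w^{**}$. Combining the three bounds with $w^{**}\le2/(\varepsilon n)$ proves (ii).

\emph{Part (iii).} Put $k_n=n\sigma_n\to\infty$ and $B_n=\{v:nr_n(v)\ge k_n\}$. The complement of $B_n$ contributes at most a fraction $k_n^{-1/2}$ of $\int\sqrt{r_n}$. For fixed real $h$, the function $r_n^h=r_n+h\sqrt{r_n/n}\,1_{B_n}$ is nonnegative for large $n$, and
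\[
\theta(r_n^h)=\theta(r_n)+h\sigma_n\{1+o(1)\}.
\]
After the procedure stops, add unused reviews until the effort spent on $B_n$ is exactly $n$. Let $M_n$ be the compensated sum of $\{nr_n(V_i)\}^{-1/2}$ over the events in $B_n$. It is the terminal value of a martingale with jumps at most $k_n^{-1/2}$ and total predictable variation 1. By the martingale central limit theorem \citep[Ch.~VIII]{jacod}, $M_n$ is asymptotically standard normal.

The sum of the squared jumps has mean 1 and variance at most $1/k_n$. The log likelihood ratio of $r_n^h$ to $r_n$ is therefore $hM_n-h^2/2+o_P(1)$. By the Neyman--Pearson lemma in the Gaussian limit experiment \citep[Ch.~15]{vaart}, events of probability at most $\alpha$ under $r_n^h$ have probability at most $\Phi(|h|-z)+o(1)$ under $r_n$.

Take $h=\pm y'$ with $y'>y$, and then let $y'\downarrow y$. Each of the events $\{U_n\le\theta(r_n)+y\sigma_n\}$ and $\{L_n\ge\theta(r_n)-y\sigma_n\}$ has probability at most $\Phi(y-z)+o(1)$. If $U_n-L_n\le2y\sigma_n$, at least one of them occurs. \qed

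\subsection{Proof of Proposition \ref{prop:ext}}

The objective is convex, lower semicontinuous and coercive, so it has a minimizer $x$. Put $g_j=1/x_j$, $u_j^-=r_j^-/(1+g_j)$ and, if $x_j>1$, $u_j^+=r_j^+/(1-g_j)$. If $x_j=1$, then necessarily $r_j^+=0$, and we provisionally put $u_j^+=0$. The derivative in $x_j$ of the logarithmic part of the objective is $-D_j$, where
\[
D_j=d(r_j^+,u_j^+)+d(r_j^-,u_j^-)=g_j(u_j^+-u_j^-)+r_j^+\log(1-g_j)+r_j^-\log(1+g_j).
\]
By optimality, $\mathcal C$ has a subgradient $\beta$ at $x$ with $c\beta_j\ge D_j$, and equality holds if $x_j>1$. Where $x_j=1$, raise $u_j^+$ until equality holds; the displayed identity remains true. By homogeneity, $\beta\cdot x=\mathcal C(x)$ and $\beta\cdot p\le\mathcal C(p)$ for all $p$.

Multiplying the display by $x_j$ and summing gives $\sum_j(u_j^+-u_j^-)=\theta_0$. Under any design, the log likelihood ratio of $r$ to $u$ has drift $\sum_jp_jD_j\le c\,\mathcal C(p)$. The proof of Theorem~\ref{thm:exact}(i) then gives the lower bound.

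For the upper bound, sample at rates $x$ and use \eqref{eq:U}, letting an event of sign $\pm1$ in cell $j$ add $-\log(1\mp g_j)$ to $A_s$. The proof of Proposition~\ref{prop:valid} gives validity. Under $r$, the L\'evy process $\theta_0s-A_s$ has mean $c\,\mathcal C(x)s$. Its upward jumps are at most $\log2$, and there are none if $r^-=0$. Wald's identity at its first passage of $\ell$ completes the proof. \qed

\end{document}
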